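\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}

\def\fidi{\hskip5pt \vrule height4pt width4pt depth0pt \par}
\def\C{{\mathbb C}}
\def\D{{\mathbb D}}
\def\A{{\cal A}}
\def\g{{\mathfrak g}}
\def\db{\bar\partial}
\def\nb{\overline\nabla}

\begin{document}

\title{A Brown--Halmos theorem for the scale of weighted Bergman spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when two Toeplitz operators commute on all the weighted Bergman spaces of the disk, under the sole assumption that one of the two bounded symbols is real analytic. The other symbol is an arbitrary bounded measurable function. Besides the three cases of the Brown--Halmos theorem there is exactly one more: both symbols are annihilated by a non zero {\it complex} Killing field of the hyperbolic metric. Any other pair commutes for at most finitely many weights in each closed half line of weights.

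As a consequence, in the classification of commutative Toeplitz $C^*$-algebras by Grudsky, Quiroga-Barranco and Vasilevski, both smoothness and richness can be dropped as soon as there is one non constant real analytic symbol. The only further algebras are those generated by a single real symbol.
\end{abstract}

\section{Introduction}

On the Hardy space, the problem of deciding when two Toeplitz operators commute has a short answer. Brown and Halmos \cite{BH} proved that $T_aT_b=T_bT_a$ exactly when the symbols are both holomorphic, or both antiholomorphic, or when $1,a,b$ are linearly dependent. On the Bergman space the same question, known as the {\it commuting problem}, has been answered only for special symbols. Axler and \v{C}u\v{c}kovi\'c \cite{AC} treated two harmonic symbols. The case where one symbol is holomorphic is solved in \cite{ACR}, and the case where one is radial or a monomial in \cite{CR}; see also \cite{Le} for weighted spaces. For one harmonic symbol partial results are in \cite{LT}. The examples of \cite{CR} show that there are many commuting pairs whose symbols have no geometric relation.

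The Bergman space belongs to a scale of weighted spaces $A_\lambda$, $\lambda>1$, which is the Berezin quantization of the hyperbolic plane with Planck constant $1/\lambda$ \cite{Be,KL}. From this point of view the natural question is which symbols commute {\it on the whole scale}. Symbols that are invariant under a one parameter group of M\"obius transformations have this property (see \cite{Va}); they are the functions of a momentum map \cite{QS}. Grudsky, Quiroga-Barranco and Vasilevski \cite{GQV} proved a converse for spaces of symbols that are smooth, closed under conjugation and {\it $3$-rich}. Roughly speaking, the last condition asks for enough symbols to prescribe the derivatives up to order three across their common level curves. Their theorem therefore says nothing about a single pair of operators, about non selfadjoint algebras, or about discontinuous symbols. Richness is also assumed in the higher dimensional results of \cite{Qu}.

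In this paper we solve the commuting problem on the scale for every pair $(a,b)$ of bounded complex symbols such that $a$ is real analytic, possibly outside a discrete set. No regularity is required of $b$.

As in \cite{GQV}, we use the expansion of the commutator for large $\lambda$. Once $a$ is fixed, the terms of this expansion give infinitely many linear equations for $b$, and we show that they hold in the sense of distributions. The first three equations already imply, with no richness, that either $a$ has a symmetry or $b$ is a {\it piecewise} affine function of $a$. The main difficulty is to exclude a change of the affine function across a curve. No fixed number of equations can do this, because $a$ may be constant to high order along the curve. We use the two leading singularities of all the equations to prove that such a curve has constant geodesic curvature and that $a$ is invariant under the motions preserving it.

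The outcome is Theorem \ref{main}. The symbols commuting with a non constant $a$ are the holomorphic ones if $a$ is holomorphic, the antiholomorphic ones if $a$ is antiholomorphic, the solutions of $Xb=0$ if $Xa=0$ for a complex Killing field $X\neq0$, and the functions $\beta a+\gamma$ in all other cases. Complex fields are really needed. For instance, for $|c|\leq1$ the powers of
$$
u_c(z)=\frac{1-|z|^2}{1-c\bar z}
$$
give commuting Toeplitz operators for every weight. When neither symbol is real analytic we obtain only a partial result, Proposition \ref{smooth}.

The paper is organized as follows. Section 2 collects the background material. In Section 3 we derive the equations satisfied by a commuting pair. In Section 4 we attach a commutative algebra to each complex Killing field. In Section 5 we solve the equations, and in Section 6 we prove the main theorem. Section 7 compares it with the earlier results. An estimate used in Section 3 is proved in the Appendix.

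\bigskip
\noindent{\bf Notations}. We write $\D$ for the unit disk, $\rho=1-|z|^2$, $\partial=\partial/\partial z$ and $\db=\partial/\partial\bar z$. The hyperbolic metric is $|dz|^2/\rho^2$, of curvature $-4$, and the invariant measure is $d\nu=\pi^{-1}\rho^{-2}dx\,dy$. Functions and vector fields are complex valued unless we say otherwise. Derivatives of bounded functions are distributions, which we pair with test functions by means of $d\nu$. A subset of an open set is called discrete if it has no accumulation point in that open set.

\section{Bergman spaces, invariant derivatives and Killing fields}

\subsection{Toeplitz operators}

Let $\langle\ ,\ \rangle_\lambda$ be the scalar product of $L^2(\D,\rho^\lambda d\nu)$. For $\lambda>1$ let $A_\lambda$ be the subspace of holomorphic functions and $\Pi$ the orthogonal projection onto it. The unweighted Bergman space is $A_2$. The monomials are an orthogonal basis of $A_\lambda$, with $\|z^j\|_\lambda^2=j!\,\Gamma(\lambda-1)/\Gamma(j+\lambda)$.

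The Toeplitz operator with symbol $a\in L^\infty(\D)$ is $T^\lambda_ah=\Pi(ah)$; we often omit $\lambda$. We have $T_a^*=T_{\bar a}$. If $g$ is an automorphism of $\D$, then $T_{a\circ g}$ is conjugate to $T_a$ by a unitary operator that does not depend on $a$.

\begin{lemma}\label{weights}
Let $a,b\in L^\infty(\D)$. If the set of $\lambda$ such that $[T^\lambda_a,T^\lambda_b]=0$ has an accumulation point in $(1,\infty)$, then it is all of $(1,\infty)$.
\end{lemma}
{\it Proof}. We have
$$
\langle T_aT_bz^m,z^n\rangle_\lambda=\sum_{j\geq0}\frac{\Gamma(j+\lambda)}{j!\,\Gamma(\lambda-1)}\,\langle bz^m,z^j\rangle_\lambda\,\langle az^j,z^n\rangle_\lambda~.
$$
Each term extends holomorphically to $\lambda=x+iy$, $x>1$. The factor $\rho^{iy}$ can be absorbed in $a$ and $b$, and $|\Gamma(j+\lambda)|\leq\Gamma(j+x)$. By the Cauchy--Schwarz and Bessel inequalities for the weight $x$, the series converges absolutely and its partial sums are locally bounded. Its sum is then holomorphic, and the identity theorem applies to the matrix elements of the commutator. \fidi

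\subsection{Invariant derivatives}

We set
$$
\nabla=\rho^2\partial~,\qquad \nb=\rho^2\db~,\qquad D_k=\rho^{-k}\nabla^k~,\qquad \overline D_k=\rho^{-k}\nb^k~.
$$
The operators $D_k$ and $\overline D_k$ are the classical Peschl--Minda derivatives. For a smooth function $a$ and a distribution $b$ we define
\begin{equation}\label{Ek}
E_k(a,b)=D_ka\ \overline D_kb-\overline D_ka\ D_kb~,\qquad k\geq1~.
\end{equation}
Up to a constant, $E_1$ is the Poisson bracket of the hyperbolic plane.

\subsection{Complex Killing fields}\label{killing}

For $p=p_0+p_1z+p_2z^2$ let $p^*=\bar p_2+\bar p_1z+\bar p_0z^2$ and
$$
X_p=p\,\partial-\overline{p^*}\,\db~.
$$
These vector fields preserve $d\nu$ and form a complex vector space $\g$. The real ones, given by $p^*=-p$, generate the one parameter groups of automorphisms of $\D$. Thus $\g$ is the complexification of the space of Killing fields. The complex conjugate of $X_p$ is $-X_{p^*}$.

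Two non zero fields $X_p,X_q$ that are pointwise dependent on an open set are proportional, since $p/q$ is then both holomorphic and antiholomorphic. Hence a smooth function with $da\neq0$ somewhere is annihilated by at most one line in $\g$.

The hamiltonians of these fields are the functions
\begin{equation}\label{mu}
\mu=\frac{m_0+m_1z+m_2\bar z+m_3|z|^2}{\rho}~,\qquad m_j\in\C~.
\end{equation}
Indeed $(\nb\mu)\,\partial-(\nabla\mu)\,\db=X_p$ with $p=m_2+(m_0+m_3)z+m_1z^2$, so that $X_pf=0$ is equivalent to $d\mu\wedge df=0$. Since $\nabla^2\mu=\rho^3\partial^2(\rho\mu)$, and similarly for $\nb$, the functions (\ref{mu}) are exactly the local solutions of $\nabla^2\mu=\nb^2\mu=0$.

We will use two standard facts about an open set $\Omega\subset\D$.
\begin{itemize}
\item[(F1)] Let $V$ be a smooth vector field and $b$ a bounded function on $\Omega$. If $Vb=0$ outside a discrete set, then $Vb=0$ on $\Omega$. Indeed, a point of the plane can be cut off by functions whose gradients tend to zero in $L^1$.
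\item[(F2)] Let $\Omega$ be connected and $G\not\equiv0$ real analytic on it. The zero set of $G$ has measure zero, and outside a discrete set it is a smooth real analytic curve.
\end{itemize}

\section{The semiclassical equations}

For smooth symbols the expansion of $T_aT_b$ is classical, see \cite{Be,KL,En}. We need a version where one of the symbols is only bounded. Let
$$
c_k=\frac{(-1)^k}{k!\,(\lambda-2)(\lambda-3)\cdots(\lambda-k-1)}~,\qquad c_0=1~.
$$

\begin{lemma}\label{expansion}
Let $a\in C_c^\infty(\D)$, $b\in L^\infty(\D)$ and $N\geq1$. As $\lambda\to\infty$, uniformly over unit vectors $h\in A_\lambda$,
$$
\langle[T_a,T_b]h,h\rangle_\lambda=\sum_{k=1}^Nc_k\int E_k(a,b)\,|h|^2\rho^\lambda\,d\nu+O(\lambda^{-(N+1)/2})~.
$$
\end{lemma}

The integrals are pairings of compactly supported distributions with smooth functions. The proof is given in Appendix \ref{app}.

\begin{proposition}\label{equations}
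Let $a,b\in L^\infty(\D)$, with $a$ smooth on an open set $\Omega$. If
$$
\liminf_{\lambda\to\infty}\ \lambda^n\,\|[T^\lambda_a,T^\lambda_b]\|=0~,
$$
then $E_k(a,b)=0$ on $\Omega$ for $1\leq k\leq n$.
\end{proposition}
{\it Proof}. Fix $f\in C_c^\infty(\Omega)$ and choose $a_0\in C_c^\infty(\Omega)$ equal to $a$ near ${\rm supp}\,f$. Let
$$
h_w(z)=\sqrt{\lambda-1}\ \rho(w)^{\lambda/2}(1-z\bar w)^{-\lambda}~.
$$
The probability measure $|h_w|^2\rho^\lambda d\nu$ is the image of $(\lambda-1)\rho^\lambda d\nu$ under $\varphi_w(\zeta)=(\zeta+w)/(1+\bar w\zeta)$, and the latter gives mass $(1-r^2)^{\lambda-1}$ to $\{|\zeta|>r\}$. So $T_{a-a_0}h_w$ and $T_{a-a_0}^*h_w$ are exponentially small, uniformly for $w\in{\rm supp}\,f$.

Since $|h_w(z)|^2\rho(z)^\lambda$ is symmetric in $z$ and $w$, we have
$$
f_\lambda(z):=\int f(w)\,|h_w(z)|^2\rho(z)^\lambda\,d\nu(w)=(\lambda-1)\int f(\varphi_z(\zeta))\,\rho(\zeta)^\lambda\,d\nu(\zeta)~.
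$$
By the last expression, $f_\lambda\to f$ with all derivatives on compact sets, and all derivatives of $f_\lambda$ are exponentially small on compact sets disjoint from ${\rm supp}\,f$.

We apply Lemma \ref{expansion} to $a_0$, with $h=h_w$ and $N=2n$, and integrate against $f(w)d\nu(w)$. Along a sequence $\lambda\to\infty$ we get
$$
\sum_{j=1}^{2n}c_j\int E_j(a_0,b)\,f_\lambda\,d\nu=o(\lambda^{-n})~.
$$
Let $k\leq n$ and assume by induction that $E_j(a,b)=0$ on $\Omega$ for $j<k$. For such $j$ the support of $E_j(a_0,b)$ is compact and disjoint from ${\rm supp}\,f$, so the corresponding terms are exponentially small. The terms with $j>k$ are $O(\lambda^{-k-1})$. Multiplying by $\lambda^k$ and passing to the limit we find $\int E_k(a,b)f\,d\nu=0$. \fidi

\section{A family of commutative algebras}

For $0\neq X\in\g$ let
$$
\A_X=\{b\in L^\infty(\D)\ |\ Xb=0\}~.
$$
If $X$ is a multiple of a real field, $\A_X$ consists of the bounded symbols invariant under a one parameter group. It is known that their Toeplitz operators commute on every $A_\lambda$, see \cite{GQV,Va}. We extend this fact to all of $\g$.

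\begin{proposition}\label{sufficient}
If $0\neq X\in\g$ and $a,b\in\A_X$, then $[T^\lambda_a,T^\lambda_b]=0$ for every $\lambda>1$.
\end{proposition}
{\it Proof}. Let $X=X_p$. The holomorphic field $p\,\partial$ has two zeros on the Riemann sphere, and those of $p^*\partial$ are their reflections in the unit circle. If both zeros lie on the circle, then $p^*$ is proportional to $p$, so $X$ is a multiple of a real field and we are in the known case. Otherwise, after taking adjoints if necessary, one zero lies outside the closed disk. An automorphism of $\D$ moves it to infinity. We can then assume that $p=z-c$ or $p=1$.

Let $L_p=p\,\partial+\frac\lambda2p'$. From $X\rho=(p_2z-p_0\bar z)\rho$ we get, for polynomials $f$ and $g$,
$$
X(f\bar g\rho^\lambda)=\big((L_pf)\,\bar g-f\,\overline{L_{p^*}g}\big)\rho^\lambda~.
$$
The integral of the left hand side against $b\,d\nu$ is zero. To see this, multiply $f\bar g\rho^\lambda$ by a cutoff $\chi(\rho/\epsilon)$ vanishing near the boundary. The function $X\chi(\rho/\epsilon)$ is bounded uniformly in $\epsilon$, since $X\rho=O(\rho)$, so the error tends to zero with $\epsilon$. Therefore
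$$
\langle T_bL_pf,g\rangle_\lambda=\langle T_bf,L_{p^*}g\rangle_\lambda~.
$$
The case $b=1$ says that $L_p$ and $L_{p^*}$ are adjoint on polynomials. For each $g$ only finitely many Taylor coefficients of $T_bf$ are involved, so $T_bL_pf=L_pT_bf$ as holomorphic functions.

If $p=z-c$, then $F=T_b(z-c)^n$ solves $(z-c)F'=nF$ and is a multiple of $(z-c)^n$. So $T_a$ and $T_b$ are diagonal in the same basis of the polynomials. If $p=1$, then $T_a$ and $T_b$ commute with $\partial$, so they preserve the polynomials and act on them as power series in $\partial$. In both cases they commute on a dense subspace. \fidi

\begin{rem}{\rm
For $p=z-c$ we have $X\rho=c\bar z\rho$ and $X(1-c\bar z)=c\bar z(1-c\bar z)$. Hence for $|c|\leq1$ the function $u_c$ of the Introduction and its powers belong to $\A_X$. For $c\neq0$ the field $X$ is not a multiple of a real one, so $u_c$ is not invariant under any one parameter group.}
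\end{rem}

\section{The solutions of the equations}

\subsection{The first three equations}

For a smooth function $a$ we write $a_k=D_ka$ and $\tilde a_k=\overline D_ka$, and we introduce
$$
P=a_2\tilde a_1^2-\tilde a_2a_1^2~,\qquad Q=a_3\tilde a_1^3-\tilde a_3a_1^3~.
$$
For real $a$, the vanishing of $P$ and $Q$ says that the level curves are parallel and have constant geodesic curvature. These are the conditions found in \cite{GQV}.

\begin{lemma}\label{three}
Let $a$ be smooth on an open set $\Omega$ where $\partial a\,\db a$ has no zeros.
\begin{itemize}
\item[$i$)] If $P\equiv Q\equiv0$, then near each point $a$ is annihilated by a non zero element of $\g$.
\item[$ii$)] Assume that $P$ has no zeros, or that $P\equiv0$ and $Q$ has no zeros. Then every distribution $b$ with $E_k(a,b)=0$ for $k=1,2,3$ is locally of the form $\beta a+\gamma$, with $\beta,\gamma\in\C$.
\end{itemize}
\end{lemma}
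{\it Proof}. Let $Z=(\partial a)^{-1}\partial-(\db a)^{-1}\db$, so that $Zf=0$ is equivalent to $df\wedge da=0$. When $P\equiv0$ we set
$$
\sigma=\frac{\nabla^2a}{(\nabla a)^2}=\frac{\nb^2a}{(\nb a)^2}~.
$$
Differentiating the first expression with $\partial$ and the second with $\db$ we find
\begin{equation}\label{Zsigma}
Z\sigma=\Big(\frac{a_3}{a_1^3}-2\sigma^2\Big)-\Big(\frac{\tilde a_3}{\tilde a_1^3}-2\sigma^2\Big)=\frac{Q}{(a_1\tilde a_1)^3}~.
\end{equation}

$i$) By (\ref{Zsigma}) the form $\sigma\,da$ is closed, so locally there is a function $h$ without zeros such that $dh=-\sigma h\,da$. Then $h\,da$ is closed too, say $h\,da=d\mu$. We get $\nabla^2\mu=h(\nabla^2a-\sigma(\nabla a)^2)=0$, and likewise $\nb^2\mu=0$. So $\mu$ is a non constant function of the form (\ref{mu}), and $d\mu\wedge da=0$.

$ii$) The equation $E_1=0$ says that $db=b'\,da$ for a distribution $b'$. Then $db'\wedge da=0$. By iteration we get distributions $b'',b'''$, annihilated by $Z$, with $db'=b''da$ and $db''=b'''da$. The chain rule gives
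$$
D_2b=b'a_2+b''a_1^2~,\qquad D_3b=b'a_3+3b''a_1a_2+b'''a_1^3~,
$$
and the same for $\overline D_2b$ and $\overline D_3b$. Hence $E_2=Pb''$, and $b''=0$ if $P$ has no zeros.

If $P\equiv0$ we obtain $E_3=Q\,(3\sigma b''+b''')$. When $Q$ has no zeros this gives $3\sigma b''+b'''=0$. Applying $Z$ we get $(Z\sigma)b''=0$, and $b''=0$ by (\ref{Zsigma}). In both cases $b'$ is locally constant. \fidi

\subsection{Jumps across a curve}

We now compare the affine functions of Lemma \ref{three} on the two sides of a curve. Here all the equations are used.

\begin{proposition}\label{jump}
Let $a$ be non constant and real analytic on a connected neighbourhood of a smooth real analytic arc $\Sigma$. Let $H$ be the characteristic function of one side of $\Sigma$, and let $(\beta,\gamma)\neq(0,0)$. If
$$
E_k\big(a,(\beta a+\gamma)H\big)=0\qquad\hbox{for all }k\geq1~,
$$
then $a$ is annihilated by a non zero real Killing field.
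\end{proposition}

By analyticity we are free to shrink $\Sigma$. We use Fermi coordinates $(s,t)$, where $s$ is the arclength of $\Sigma=\{t=0\}$, $H=1$ for $t>0$, and $(\partial_t,\partial_s)$ is positively oriented. The metric reads $dt^2+J^2ds^2$, with
\begin{equation}\label{J}
J=\cosh2t+\frac{\kappa(s)}2\sinh2t~,
\end{equation}
where $\kappa$ is the geodesic curvature of $\Sigma$. Let $\theta=J_t/J$. In the rest of this Subsection a prime denotes $d/ds$.

The field $e=\partial_t-iJ^{-1}\partial_s$ equals $2\omega\rho\,\partial$ for a function $\omega$ of modulus one. We have $[e,\bar e]=\theta(e-\bar e)$, and comparing the coefficients of $\bar e$ gives $e(\log(\omega/\rho))=\theta$. It follows that $f_k^+=(2\omega)^kD_kf$ and $f_k^-=(2\bar\omega)^k\overline D_kf$ satisfy
\begin{equation}\label{recursion}
f_0^\pm=f~,\qquad f_{k+1}^\pm=(\partial_t\mp iJ^{-1}\partial_s-k\theta)f_k^\pm~.
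\end{equation}
With $q=\beta a+\gamma$ and $u=qH$, the hypothesis becomes
\begin{equation}\label{jumpeq}
(a_k^+-a_k^-)\,u_k^-=a_k^-\,(u_k^+-u_k^-)~,\qquad k\geq1~.
\end{equation}
Each side is the sum of a locally bounded function and of finitely many terms $r_l(s)\delta^{(l)}(t)$, with uniquely determined coefficients $r_l$.

\begin{lemma}\label{leading}
The function $a$ is constant on $\Sigma$, and $a_k^+=a_k^-$ on $\Sigma$ for all $k$.
\end{lemma}
{\it Proof}. Since $q\not\equiv0$, we can assume that $q=q_0(s)t^n+O(t^{n+1})$, where $q_0$ has no zeros. For $k>n$ the most singular term of both $u_k^+$ and $u_k^-$ is $n!\,q_0\,\delta^{(k-n-1)}$. Then (\ref{jumpeq}) gives $a_k^+=a_k^-$ on $\Sigma$ for $k>n$.

If $n=0$, the case $k=1$ says that $\partial_sa=0$ on $\Sigma$. If $n\geq1$, then $\beta\neq0$ and $a=-\gamma/\beta+O(t^n)$. So $a$ is constant on $\Sigma$, and there $a_k^\pm=\partial_t^ka$ for $k\leq n$. \fidi

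\smallskip
We subtract a constant from $a$, changing $\gamma$ accordingly, so that $a=0$ on $\Sigma$. After shrinking $\Sigma$ we have $a=\alpha_m(s)t^m+O(t^{m+1})$, with $m\geq1$ and $\alpha_m$ without zeros. There are two possibilities:
\begin{equation}\label{cases}
n=0,\ q_0=\gamma\qquad\hbox{or}\qquad n=m,\ q_0=\beta\alpha_m~.
\end{equation}
Let us regard $\Phi^\pm=\sum_ka_k^\pm U^k/k!$ as formal power series in $t$ and $U$, whose coefficients are functions of $s$. The {\it order} of such a series is its lowest total degree in $t$ and $U$. By Lemma \ref{leading}, $\Phi^+$ and $\Phi^-$ have the same restriction to $t=0$, which we denote by
$$
\alpha(s,U)=\sum_{k\geq m}\alpha_k(s)U^k~.
$$

\begin{lemma}\label{transport}
We have $\alpha_m'=0$ and
\begin{equation}\label{relations}
3\alpha_{m+1}'=-m\alpha_m\kappa'~,\qquad 3\alpha_{m+2}'=\big(m\alpha_m\kappa-(m+1)\alpha_{m+1}\big)\kappa'~.
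\end{equation}
If $\kappa$ is constant, then $\partial_sa=0$.
\end{lemma}
{\it Proof}. By (\ref{recursion}),
$$
\big(\partial_t-(1+\theta U)\partial_U\big)\Phi^\pm=\pm iJ^{-1}\partial_s\Phi^\pm~,\qquad\Phi^\pm|_{t=0}=\alpha~,
$$
and this problem has a unique formal solution. Let $I=\int_0^tJ\,dt$ and $W=JU+I$. The change of variables from $(t,U)$ to $(t,W)$ preserves the order and turns the operator on the left into $\partial_t$. Hence $\Phi^\pm=\sum_l(\pm i)^l\Phi_l$, where
$$
\Phi_0=\alpha(s,W)~,\qquad\Phi_{l+1}=\int_0^tJ^{-1}\,\partial_s\Phi_l\ dt~.
$$
Here $\partial_s$ is taken at fixed $(t,U)$ and the integral at fixed $(s,W)$. We have
\begin{equation}\label{dsphi}
\partial_s\Phi_0=\alpha_s(s,W)+\alpha_U(s,W)\,(J_sU+I_s)~,
\end{equation}
and $J_sU+I_s$ has order at least two. If (\ref{dsphi}) has order at least $N$, then $\Phi_l$ has order at least $N+l$ for $l\geq1$.

At $U=0$ both $\Phi^+$ and $\Phi^-$ reduce to the Taylor series of $a$. So $\Phi_1-\Phi_3+\ldots=0$ there, and $\Phi_1|_{U=0}=O(t^{N+3})$. On the other hand, by (\ref{dsphi}),
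$$
\Phi_1|_{U=0}=\alpha_s(s,I)\,A+\alpha_U(s,I)\,B~,
$$
where, omitting the variable $s$ and using (\ref{J}),
\begin{eqnarray*}
A&=&\int_0^t\frac{dx}{J(x)}\ =\ t-\frac\kappa2t^2+O(t^3)~,\\
B&=&\int_0^t\Big(\frac{J_s(x)\,(I(t)-I(x))}{J(x)^2}+\frac{I_s(x)}{J(x)}\Big)dx\\
&=&\kappa'\int_0^t\Big(x(t-x)\big(1+\tfrac\kappa2(t-3x)\big)+\tfrac12x^2(1-\kappa x)\Big)dx+O(t^5)\\
&=&\kappa'\Big(\frac{t^3}3-\frac{\kappa t^4}6\Big)+O(t^5)~.
\end{eqnarray*}
Since $t^2=I^2-\kappa I^3+O(I^4)$, we conclude that
\begin{equation}\label{key}
\alpha_s(s,I)+\alpha_U(s,I)\,\frac BA=O(I^{N+2})~,\qquad\frac BA=\frac{\kappa'}3\,(I^2-\kappa I^3)+O(I^4)~.
\end{equation}

We can take $N=m$, and the coefficient of $I^m$ gives $\alpha_m'=0$. By (\ref{dsphi}) we can then take $N=m+1$, and the coefficients of $I^{m+1}$ and $I^{m+2}$ give (\ref{relations}).

Finally let $\kappa$ be constant, so that $J_s=I_s=B=0$. If $\alpha_s$ were not zero, we could take $N$ equal to its order, in contradiction with (\ref{key}). So $\alpha_s=0$ and $\Phi^\pm=\Phi_0$ does not depend on $s$. Since $a$ is real analytic, $\partial_sa=0$. \fidi

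\smallskip
The next singular term in (\ref{jumpeq}) gives one more condition.

\begin{lemma}\label{subleading}
We have $\alpha_{m+2}'=0$.
\end{lemma}
{\it Proof}. Let $k=m+2$, so that $k\geq n+2$. By (\ref{cases}) and Lemma \ref{transport} the coefficient $q_0$ is constant, hence $\partial_sq=O(t^{n+1})$. By (\ref{recursion}), $u_k^+-u_k^-$ is the sum of $-2ikJ^{-1}\partial_t^{k-1}\partial_su$ and of terms with at most $k-2$ derivatives of $u$ in $t$. So the right hand side of (\ref{jumpeq}) contains $\delta^{(l)}$ only for $l\leq k-n-3$.

Let us write $a_k^+-a_k^-=v(s)\,t+O(t^2)$. The coefficient of $\delta^{(k-n-2)}$ on the left hand side is $-(k-n-1)\,n!\,q_0v$, so $v=0$. Now (\ref{recursion}) and Lemma \ref{leading} give, on $\Sigma$,
$$
0=a_{k+1}^+-a_{k+1}^-=v-2i\,k!\,\alpha_k'~,
$$
and the result follows. \fidi

\smallskip
\noindent{\it Proof of Proposition \ref{jump}}. Suppose that $\kappa'$ has no zeros on some interval. There, Lemma \ref{subleading} and the second equation in (\ref{relations}) give $(m+1)\alpha_{m+1}=m\alpha_m\kappa$. Differentiating and using the first equation we get $m(m+4)\alpha_m\kappa'=0$, which is absurd. So $\kappa$ is constant. By (\ref{J}) the field $\partial_s$ is then a local Killing field, that is the restriction of a real element of $\g$. It annihilates $a$ by Lemma \ref{transport}. \fidi

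\subsection{Symbols with a symmetry}

\begin{lemma}\label{symmetric}
Let $\Omega$ be the complement of a discrete subset of $\D$. Let $a$ be non constant and real analytic on $\Omega$, with $Xa=0$ for some $0\neq X\in\g$. If $b\in L^\infty(\D)$ and $E_1(a,b)=0$ on $\Omega$, then $b\in\A_X$.
\end{lemma}
{\it Proof}. Let $X=X_p$ have hamiltonian $\mu$, and remove the zeros of $p$ from $\Omega$. Then $da=h\,d\mu$ for a real analytic function $h\not\equiv0$, and $Xh=0$ because $da$ is closed. Since $E_1(a,b)=-h\,Xb$, we have $Xb=0$ on $\Omega'=\{h\neq0\}$. If the zeros of $h$ are discrete in $\Omega$, we conclude by applying (F1) twice.

Otherwise, by (F2), $h$ vanishes on an arc $\{t=0\}$. After shrinking it, $h=t^lh_0$ with $l\geq1$ and $h_0\neq0$. Then $Xh=0$ gives $Xt=0$ on the arc, so $\mu$ is equal to a constant $c$ there. The real and imaginary parts of $\rho(\mu-c)$ are real combinations of $1,x,y,|z|^2$ that vanish on the same arc, so they are linearly dependent. Hence $X$ is a multiple of a real field.

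Only countably many orbits of this real field meet $\D\setminus\Omega$, and $h$ is constant on each of the others. Since the zero set of $h$ has measure zero, almost every orbit is contained in $\Omega'$. Covering $\Omega'$ with countably many flow boxes, we see that $b$ is essentially constant on almost every orbit. So $Xb=0$ on $\D$. \fidi

\section{The commutant of a real analytic symbol}

Let $a\in L^\infty(\D)$ be non constant and real analytic outside a discrete set, and let $H^\infty$ be the space of bounded holomorphic functions. We define
$$
{\cal C}(a)=\left\{\begin{array}{ll}
H^\infty&\hbox{if }a\in H^\infty,\\
\overline{H^\infty}&\hbox{if }\bar a\in H^\infty,\\
\A_X&\hbox{if }a\in\A_X\hbox{ for some }0\neq X\in\g,\\
\C+\C\,a&\hbox{otherwise.}
\end{array}\right.
$$
The four cases exclude each other. In the third one $X$ is unique up to a factor, by Subsection \ref{killing}.

\begin{theorem}\label{main}
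Let $a\in L^\infty(\D)$ be non constant and real analytic outside a discrete set. For $b\in L^\infty(\D)$ the following conditions are equivalent:
\begin{itemize}
\item[$i$)] $b\in{\cal C}(a)$;
\item[$ii$)] $T_a^\lambda$ and $T_b^\lambda$ commute for every $\lambda>1$;
\item[$iii$)] for some $\lambda_0>1$, they commute for infinitely many $\lambda\geq\lambda_0$;
\item[$iv$)] $\liminf_{\lambda\to\infty}\lambda^n\|[T_a^\lambda,T_b^\lambda]\|=0$ for every $n$.
\end{itemize}
If $b$ is also real analytic outside a discrete set, it is enough to require $iv$) for $n=3$.
\end{theorem}
{\it Proof}. Condition $i$) implies $ii$) by Proposition \ref{sufficient} in the third case, and obviously in the other three. Clearly $ii$) implies $iii$). If the weights in $iii$) are unbounded then $iv$) holds, and if they are bounded it follows from Lemma \ref{weights}.

Let us assume $iv$). Let $\Omega$ be the complement of a discrete set outside which $a$ is real analytic; it is connected. By Proposition \ref{equations}, $E_k(a,b)=0$ on $\Omega$ for all $k$.

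If $a$ is holomorphic, then $E_1=\rho^2\,\partial a\,\db b$. So $\db b=0$ outside a discrete set and $b\in H^\infty$ by (F1). The antiholomorphic case is the same. If $a\in\A_X$, then $b\in\A_X$ by Lemma \ref{symmetric}.

In the remaining case, analyticity and (F1) show that $a$ is not annihilated on any open set by $\partial$, by $\db$, or by a non zero element of $\g$. Let
$$
G=\left\{\begin{array}{ll}\partial a\ \db a\ P&\hbox{if }P\not\equiv0,\\ \partial a\ \db a\ Q&\hbox{if }P\equiv0.\end{array}\right.
$$
This function is real analytic on $\Omega$, and $G\not\equiv0$ by Lemma \ref{three} $i$). By Lemma \ref{three} $ii$), on each component of $\{G\neq0\}$ we have $b=\beta a+\gamma$ almost everywhere, with unique constants $\beta$ and $\gamma$.

Let $\Sigma$ be a small smooth arc of the zero set of $G$, and let $(\beta_\pm,\gamma_\pm)$ be the constants on its two sides. Near $\Sigma$,
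$$
b-\beta_-a-\gamma_-=\big((\beta_+-\beta_-)a+\gamma_+-\gamma_-\big)H~,
$$
and this function solves all the equations $E_k(a,\cdot)=0$. By Proposition \ref{jump} the constants on the two sides agree. By (F2), the pair $(\beta,\gamma)$ extends to a locally constant function on the complement of a discrete subset of $\Omega$, which is connected. So $b\in\C+\C\,a$.

Only the last step used the equations with $k>3$. If $b$ is real analytic outside a discrete set, that step can be replaced by analytic continuation. \fidi

\section{Commutative algebras and exceptional weights}

In this Section we compare Theorem \ref{main} with the results recalled in the Introduction.

\subsection{Commutative $C^*$-algebras}

In the following version of the classification of \cite{GQV}, smoothness and richness are replaced by a condition on one symbol.

\begin{corollary}\label{cstar}
Let $\A\subset L^\infty(\D)$ be a linear space, closed under conjugation, that contains the constants and one non constant real analytic function. The Toeplitz operators with symbols in $\A$ generate a commutative $C^*$-algebra on every $A_\lambda$ if and only if $\dim\A=2$ or all the elements of $\A$ are invariant under the same non trivial one parameter group of automorphisms of $\D$.
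\end{corollary}
{\it Proof}. Sufficiency follows from Proposition \ref{sufficient}. Conversely, by taking a real or imaginary part we find a non constant real analytic $a\in\A$ with real values. By Theorem \ref{main}, $\A\subset{\cal C}(a)$. The function $a$ is neither holomorphic nor antiholomorphic. If $Xa=0$, then the real and imaginary parts of $X$ annihilate $a$, so $X$ is a multiple of a real field. \fidi

\smallskip
For smooth symbols, Lemma \ref{three} shows that two symbols can play the role of a $3$-rich space.

\begin{proposition}\label{smooth}
Let $a,b\in L^\infty(\D)$ be smooth and real valued. Assume that $1,a,b$ are linearly independent on every non empty open set, and that the set $\Omega$ where $(da,db)\neq(0,0)$ is connected. If $\liminf_{\lambda\to\infty}\lambda^3\|[T^\lambda_a,T^\lambda_b]\|=0$, then $a$ and $b$ are invariant under the same non trivial one parameter group.
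\end{proposition}
{\it Proof}. By Proposition \ref{equations} the first three equations hold. Consider a point where $da\neq0$. By Lemma \ref{three} $ii$) and linear independence, first $P$ and then $Q$ vanish identically near it. So some $X\neq0$ in $\g$ annihilates $a$ near that point, and also $b$ because $da\wedge db=0$. The same holds where $db\neq0$. By Subsection \ref{killing} the line $\C X$ is locally constant on $\Omega$, hence constant, and it contains a real field since $a$ and $b$ are real. Finally $\Omega$ is dense, so $Xa=Xb=0$ on $\D$. \fidi

\subsection{A single weight}

By Theorem \ref{main}, if $b\notin{\cal C}(a)$ then $T_a^\lambda$ and $T_b^\lambda$ commute for only finitely many weights in each half line $[\lambda_0,\infty)$, $\lambda_0>1$. Such weights do occur, as in the following example of the kind studied in \cite{CR}. Let $a=z|z|^2$ and $b=z^2(2|z|^2-1)$. On $A_2$ we have
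$$
T_az^n=\frac{n+2}{n+3}\,z^{n+1}~,\qquad T_bz^n=\frac{n+2}{n+4}\,z^{n+2}~,
$$
so that $T_b=T_aT_a$. However $\partial a\,\db b-\db a\,\partial b=2z^3\rho$, so $b\notin{\cal C}(a)$.

Louhichi and Rao \cite{LR} conjectured that two Toeplitz operators on $A_2$ that commute with a non scalar Toeplitz operator commute with each other. On the whole scale we obtain the following analogue.

\begin{corollary}
Let $a$ be as in Theorem \ref{main} and $b_1,b_2\in L^\infty(\D)$. If $T_{b_1}^\lambda$ and $T_{b_2}^\lambda$ commute with $T_a^\lambda$ for all $\lambda$, then they commute with each other for all $\lambda$.
\end{corollary}
{\it Proof}. In each of the four cases, the Toeplitz operators with symbols in ${\cal C}(a)$ commute with each other. \fidi

\section{Conclusions}

\noindent{\it Two non analytic symbols}. We have not classified the commuting pairs in which neither symbol is real analytic. The equations $E_k=0$ cannot be enough for this. They are satisfied by any two smooth functions with disjoint supports. If one of these is radial and non zero and the other is not radial, the operators do not commute on $A_2$, by \cite{CR}. So the general case depends on terms that are smaller than every power of $1/\lambda$. We do not know whether it contains new examples.

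\smallskip
\noindent{\it Exceptional weights}. Our proof gives no bound on the number of weights for which a pair with $b\notin{\cal C}(a)$ can commute, and it does not exclude that they accumulate at the Hardy limit $\lambda=1$. A bound for polynomial symbols would be a natural next step.

\appendix

\section{Proof of Lemma \ref{expansion}}\label{app}

We approximate $\Pi$ by a differential operator, as is done for nearly holomorphic modular forms in \cite{Sh}. Throughout, $\lambda$ is large and $C$ does not depend on $\lambda$ or $h$.

On test functions we have $\langle\nb u,v\rangle_{m-2}=\langle u,R_mv\rangle_m$, where $R_m=-\partial+(m-2)\bar z/\rho$. A direct computation gives
\begin{equation}\label{comm}
\nb R_m=R_{m-2}\nb+(m-2)~.
\end{equation}
In particular $\|R_\lambda v\|_\lambda^2\geq(\lambda-2)\|v\|_{\lambda-2}^2$. By Weyl's lemma $R_\lambda C_c^\infty(\D)$ is dense in the orthogonal complement of $A_\lambda$. Hence
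\begin{equation}\label{gap}
\|u-\Pi u\|_\lambda\leq(\lambda-2)^{-1/2}\,\|\nb u\|_{\lambda-2}~,\qquad u\in C_c^\infty(\D)~.
\end{equation}

Let $R_m^{(k)}=R_mR_{m-2}\cdots R_{m-2k+2}$ be the formal adjoint of $\nb^k$. Iterating (\ref{comm}) we get
\begin{equation}\label{commk}
\nb R_m^{(k)}=R_{m-2}^{(k)}\nb+k(m-k-1)R_{m-2}^{(k-1)}~.
\end{equation}
Let $\Pi_N=\sum_{k=0}^Nc_kR_\lambda^{(k)}\nb^k$. Since $k(\lambda-k-1)c_k=-c_{k-1}$, the sum $\nb\Pi_N$ telescopes to
$$
\nb\,\Pi_N=c_NR_{\lambda-2}^{(N)}\nb^{N+1}~.
$$
By (\ref{commk}) again, $\nb^NR_{\lambda-2}^{(N)}$ is a combination of the operators $R_{\lambda-2N-2}^{(j)}\nb^j$, $0\leq j\leq N$, whose coefficients are polynomials in $\lambda$ of degree at most $N$. For a test function $u$ this gives
$$
\|\nb\,\Pi_Nu\|_{\lambda-2}^2\leq C\lambda^{-N}\sum_{j=N+1}^{2N+1}\|\nb^ju\|_{\lambda-2j}^2~.
$$

Now let $u=gh$, with $g\in C_c^\infty(\D)$ and $h\in A_\lambda$ of norm one. Then $\nb^ju=(\nb^jg)h$, so that $\|\nb^ju\|_{\lambda-2j}\leq\sup|\overline D_jg|$. Moreover $\Pi\,\Pi_Nu=\Pi u$, because $\Pi_Nu-u\in R_\lambda C_c^\infty(\D)$. Applying (\ref{gap}) to $\Pi_Nu$ we obtain
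$$
\|\Pi(gh)-\Pi_N(gh)\|_\lambda\leq C\lambda^{-(N+1)/2}~.
$$

We use this estimate with $g=\bar a$ and with $g=a$ in
$$
\langle[T_a,T_b]h,h\rangle_\lambda=\langle bh,\Pi(\bar ah)\rangle_\lambda-\langle\Pi(ah),\bar bh\rangle_\lambda~.
$$
By the definition of the derivatives of $b$,
\begin{eqnarray*}
\langle bh,R_\lambda^{(k)}\nb^k(\bar ah)\rangle_\lambda&=&\int D_ka\ \overline D_kb\ |h|^2\rho^\lambda\,d\nu~,\\
\langle R_\lambda^{(k)}\nb^k(ah),\bar bh\rangle_\lambda&=&\int\overline D_ka\ D_kb\ |h|^2\rho^\lambda\,d\nu~.
\end{eqnarray*}
The terms with $k=0$ cancel, and the others give the stated formula. \fidi

\end{document}
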